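\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amscd}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}{Remark}[lemma]

\newcommand{\Zl}{\mathbb{Z}_l}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\isom}{\stackrel{\sim}{\rightarrow}}
\newcommand{\longisom}{\stackrel{\sim}{\longrightarrow}}
\newcommand{\oa}{\overline{\alpha}}

\begin{document}

\title[A short proof of a cuspidalization theorem]
{A short proof of a cuspidalization theorem \\
for hyperbolic curves over finite fields}
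\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakabayashi proved that a Frobenius-preserving isomorphism between the
geometrically pro-$l$ fundamental groups of two hyperbolic curves over
finite fields, each with one given point removed, extends to their second
configuration spaces. We give a short proof of this theorem. We show
directly that the monodromy action on the fundamental group of the
punctured curve is determined by the action of one Frobenius element. In
degrees one and two this is a comparison of coefficients in a free
associative algebra, and in all higher degrees it is forced by weights.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the following question.

\begin{problem}
A point moving on a hyperbolic curve over a finite field gives a family of
punctured curves. Does the geometrically pro-$l$ fundamental group of
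{\bf one} member of the family determine the {\bf monodromy} of the whole
family?
\end{problem}

Fix a prime number $l$, and let $X$ (resp., $Y$) be a hyperbolic curve over
a finite field $K$ (resp., $L$) of characteristic $\neq l$. The family in
question is the first projection $p_1 : X_2 \to X$, where $X_2$ is the
complement of the diagonal in $X \times_K X$. We write $\Pi_{(-)}$ for the
geometrically pro-$l$ fundamental group. If $D_x \subseteq \Pi_X$ is a
decomposition group of $x \in X(K)$, then $\Pi_{X \setminus \{x\}}$ is
identified with $p_1^{-1}(D_x) \subseteq \Pi_{X_2}$. The question is answered
by the following theorem of Wakabayashi (\cite{WAK}, Theorem A).

\begin{intthm}
Let $x \in X(K)$ and $y \in Y(L)$, and let
\[ \alpha : \Pi_{X \setminus \{x\}} \longisom \Pi_{Y \setminus \{y\}} \]
be a Frobenius-preserving isomorphism carrying a given decomposition group of
the cusp $x$ onto a given decomposition group of the cusp $y$. Write
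$D_x \subseteq \Pi_X$ and $D_y \subseteq \Pi_Y$ for the images of these
groups, and $\oa : \Pi_X \isom \Pi_Y$ for the isomorphism induced by $\alpha$.
Then there is exactly one isomorphism $\alpha_2$ that makes the square
\[ \begin{CD}
\Pi_{X_2} @> \alpha_2 >> \Pi_{Y_2} \\
@V p_1 VV @VV p_1 V \\
\Pi_X @> \oa >> \Pi_Y
\end{CD} \]
commute and restricts to $\alpha : p_1^{-1}(D_x) \isom p_1^{-1}(D_y)$. Up to
an inner automorphism, $\alpha_2$ is compatible with the automorphisms that
switch the two factors.

Consequently, whenever the decomposition groups of $x' \in X(K)$ and
$y' \in Y(L)$ correspond via $\oa$, there is an isomorphism
$\Pi_{X \setminus \{x'\}} \isom \Pi_{Y \setminus \{y'\}}$ that induces $\oa$.
\end{intthm}

Our purpose is to give a simpler proof. As in \cite{WAK}, Theorem 3.9, we
shall also allow $x$ and $y$ to be cusps (cf. Theorem \ref{main} and Remark
\ref{cuspcase}). The curves may be proper or affine, and $l = 2$ is allowed.

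The paper is arranged as follows. Section 1 collects standard material. The
kernel $F$ of $p_1 : \Pi_{X_2} \to \Pi_X$ is a center-free free pro-$l$
group, so $\Pi_{X_2}$ is determined by the outer action of $\Pi_X$ on $F$.
The isomorphism $\alpha$ supplies a second such action, and we have to prove
that the two are equal.

Section 2 contains the main argument. Suitably normalized, the two actions
agree on the quotient $\Delta_X$ of $F$, and they agree at a Frobenius
element. Their ratio is therefore a cocycle with values in the automorphisms
of $F$ that are trivial on $\Delta_X$. A short calculation (Lemma \ref{low})
shows that, apart from conjugation by the inertia group of $x$, such
automorphisms have weights $\geq 3$. Since $\Delta_X^{\ab}$ has weights $1$
and $2$, the cocycle is trivial (Proposition \ref{rigid}).

In Section 3 we deduce Theorem A. Compatibility with the switching
automorphisms plays no part in the construction of $\alpha_2$. It follows
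afterwards from the same proposition.

We close with some comments on earlier work. Pro-$l$ cuspidalization over
finite fields, and the use of Frobenius weights in it, are due to Mochizuki
(\cite{MZKcusp}, \S 3), whose theorem on proper curves was extended to higher
configuration spaces by Hoshi \cite{HSHcusp}. As noted in \cite{WAK}, their
results imply Theorem A in genus $\geq 2$. The proof in \cite{WAK} is the
simplest earlier proof known to us. It embeds $\Pi_{X_2}$ in a group built from
a pro-unipotent completion, reconstructs the larger group from the
presentation of the graded Lie algebra of $\Delta_{X_2}$ in \cite{NTU}, and
locates $\Pi_{X_2}$ inside it by means of a particular lifting of the
switching morphism, which is singled out by log geometry. None of these steps
is needed here, and our proofs use no result of \cite{WAK}, \cite{MZKcusp} or
\cite{HSHcusp}. The uniqueness in Corollary \ref{other} is obtained without
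the injectivity theorem of \cite{HSHMZK}, on which \cite{WAK}, Corollary 3.10
relies. We do not revisit the applications of the theorem given in
\cite{WAK}, \S 4 (Theorems B and C there).

The tools we use are not new. Filtrations on automorphism groups of free
pro-$l$ groups, analogous to the Johnson filtration, were studied by Ihara
\cite{IHA} and Kaneko \cite{KAN}. Proposition \ref{rigid} (ii) is the weight
argument applied to Galois centralizers by Nakamura \cite{NAK2} and
Nakamura--Tsunogai \cite{NT}, and part (i) is a version of it for cocycles.
For proper $X$ and rational coefficients, the calculation in Lemma \ref{low}
corresponds to the two lowest degrees of Morita's ideal $\mathfrak{j}_{g,1}$
(cf. \cite{MOR}). Our contribution is the observation that these ingredients
determine the monodromy itself, integrally.

\section*{Notations and Conventions}

\noindent{\bf Topological Groups:}

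Homomorphisms of profinite groups are continuous, and subgroups and generation
are understood topologically. We write $\Inn(u)$ for $v \mapsto uvu^{-1}$. The
symbol $[u,v]$ means $uvu^{-1}v^{-1}$ in a group and $uv - vu$ in an algebra.

\medskip
\noindent{\bf Weights:}

The absolute Galois group of a field $k$ is denoted by $G_k$. If $K$ has $q$
elements, then the \emph{Frobenius element} of $G_K$ is $a \mapsto a^q$. A
$G_K$-module that is free of finite rank over $\Zl$ has \emph{weight $m$} if
the eigenvalues of the Frobenius element are algebraic numbers with all complex
absolute values equal to $q^{m/2}$. An isomorphism from an extension of $G_K$
to an extension of $G_L$ is \emph{Frobenius-preserving} if it lies over the
isomorphism $G_K \isom G_L$ that matches the Frobenius elements.

\medskip
\noindent{\bf Fundamental Groups:}

For a geometrically connected variety $V$ over a field $k$ of characteristic
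$\neq l$, let $\Delta_V$ be the maximal pro-$l$ quotient of
$\pi_1(V \times_k \overline{k})$, and let $\Pi_V$ be the corresponding
quotient of $\pi_1(V)$. Thus $\Pi_V$ is an extension of $G_k$ by $\Delta_V$.

\medskip
\noindent{\bf Curves:}

Let $C$ be a hyperbolic curve of type $(g,r)$ over such a field $k$, that is, a
smooth curve of genus $g$ with $r$ geometric cusps, where $2g-2+r>0$. We shall
use the following classical facts.
\begin{enumerate}
\item[(a)]
The pro-$l$ group $\Delta_C$ has generators $a_i, b_i, c_j$
($1 \leq i \leq g$, $1 \leq j \leq r$) and the single relation
$\prod_i [a_i,b_i] \prod_j c_j = 1$, where $c_j$ generates an inertia group
$J_j$ of the $j$-th cusp. It is unchanged by extension of the base field.
Filling in a cusp amounts to dividing by its inertia groups
(cf. \cite{SGA1}, Expos\'e XIII). The conjugates of the $J_j$ will be called
\emph{cuspidal subgroups}.
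\item[(b)]
The group $\Delta_C$ is center-free, and $J_j \cong \Zl$. If
$uJ_ju^{-1} \cap J_{j'} \neq 1$ for some $u \in \Delta_C$, then $j = j'$ and
$u \in J_j$ (cf. \cite{MT}, Proposition 1.4; \cite{MZKcomb1}, Proposition 1.2).
\item[(c)]
Let $H_C$ be the $l$-adic Tate module of the Jacobian of the smooth
compactification $\overline{C}$. It carries a perfect alternating pairing with
values in $\Zl(1)$, and it has weight $1$ if $k$ is finite
(cf. \cite{MUM}, \S\S 20, 21). If $r = 0$, then $\Delta_C^{\ab} = H_C$. If
$r \geq 1$, then the inertia groups give a canonical exact sequence
\[ 0 \longrightarrow \Zl(1) \longrightarrow \bigoplus_{\text{cusps}} \Zl(1)
\longrightarrow \Delta_C^{\ab} \longrightarrow H_C \longrightarrow 0 . \]
\end{enumerate}

\section{Fundamental groups of second configuration spaces}

In this section we fix notation and recall some standard properties of
$\Pi_{X_2}$. Let $X$ be a hyperbolic curve of type $(g,r)$ over a finite field
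$K$ with $q$ elements, where $l \nmid q$.

The generic fiber $C$ of $p_1 : X_2 \to X$ is a curve of type $(g,r+1)$ over
the function field $K(X)$. Its cusps are those of $X$ together with the
diagonal, which is $K(X)$-rational. The homotopy sequence
\[ 1 \longrightarrow \Delta_C \longrightarrow \Pi_{X_2}
\stackrel{p_1}{\longrightarrow} \Pi_X \longrightarrow 1 \]
is exact, and the same holds with any other fiber in place of $C$
(cf. \cite{MT}, Proposition 2.2). In particular, $\Pi_C \to \Pi_{X_2}$ is
surjective.

\begin{defi}
We put $F := \Delta_C$. We fix a decomposition group of the diagonal cusp in
$\Pi_C$, and write $D \subseteq \Pi_{X_2}$ for its image and $I \subseteq F$
for its inertia group. We write $N$ for the normal closure of $I$ in $F$. By
(a), the second projection $p_2 : \Pi_{X_2} \to \Pi_X$ identifies $F/N$ with
$\Delta_X$. When two curves are involved, we write $F_X$, $D_X$, $I_X$, and so
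on.
\end{defi}

The homomorphisms $p_1$, $p_2$, and the automorphism $s = s_X$ of $\Pi_{X_2}$
induced by switching the factors, are a priori defined only up to conjugation.
We shall always normalize them as in the following proposition.

\begin{prop}\label{basic}\leavevmode
\begin{enumerate}
\item[(i)]
The map $p_1$ induces $D/I \isom \Pi_X$. We have $\Pi_{X_2} = F \cdot D$, and
$D$ is the normalizer of $I$ in $\Pi_{X_2}$.
\item[(ii)]
One may choose $p_2$ and $s$ so that
\[ p_1|_D = p_2|_D, \qquad s(D) = D, \qquad p_1 s = p_2, \qquad p_2 s = p_1. \]
\item[(iii)]
The map $u \mapsto (\Inn(u)|_F, \, p_1(u))$ is an isomorphism
\[ \iota : \Pi_{X_2} \longisom \Aut(F) \times_{\Out(F)} \Pi_X . \]
\end{enumerate}
\end{prop}

\begin{proof}
The diagonal cusp is rational, so $D$ surjects onto $\Pi_X$. Moreover, $D$
normalizes $I$, and $I$ is its own normalizer in $F$ by (b). This proves (i).

The two projections $X \times_K X \to X$ agree on the diagonal, so $p_1|_D$
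and $p_2|_D$ are conjugate, and we may take them to be equal. The switching
morphism preserves the diagonal, so we may assume that $s(D) = D$. Now $p_1 s$
is conjugate to $p_2$, and after composing $s$ with conjugation by an element
of $D$ we have $p_1 s = p_2$. Then $p_2 s$ and $p_1$ agree on $D$ and are both
trivial on $F$. This proves (ii). Assertion (iii) holds because $F$ is
center-free.
\end{proof}

\begin{defi}\label{adm}\leavevmode
\begin{enumerate}
\item[(i)]
For $x \in \overline{X}(K)$ and a decomposition group $D_x \subseteq \Pi_X$ of
$x$, we put
\[ \Pi_x := p_1^{-1}(D_x), \qquad D_{\tilde{x}} := D \cap \Pi_x . \]
Thus $\Pi_x = F \cdot D_{\tilde{x}}$. Since $D_x$ surjects onto $G_K$, the map
$p_2 : \Pi_x \to \Pi_X$ is surjective.
\item[(ii)]
Let $Y$, $L$, $y$, $D_y$ be a second set of such data. An isomorphism
$\alpha : \Pi_x \isom \Pi_y$ is \emph{admissible} if it is Frobenius-preserving,
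$\alpha(D_{\tilde{x}}) = D_{\tilde{y}}$, and $\alpha(F_X) = F_Y$.
\end{enumerate}
\end{defi}

\begin{rema}\label{dict}
If $x \in X(K)$, then the homotopy sequence identifies $\Pi_x$ with
$\Pi_{X \setminus \{x\}}$ and $p_2|_{\Pi_x}$ with the natural surjection onto
$\Pi_X$. The group $D_{\tilde{x}}$ is a decomposition group of the cusp $x$,
and any given one is obtained for a suitable choice of $D$ and of base points.
In this case $F$ is the kernel of $\Pi_x \to G_K$. Hence the isomorphism
$\alpha$ of Theorem A is admissible.

If $x$ is a cusp, then $\Pi_x$ is the geometrically pro-$l$ fundamental group of
the fiber over $x$ of the log configuration space (cf. \cite{HSHlog}), written
$\Pi_{\overline{X}_x^{\mathrm{log}}}$ in \cite{WAK}. Our proofs do not use this
description.
\end{rema}

The second part of the next lemma is well known (cf. \cite{NAK1};
\cite{MZKcomb1}, Corollary 2.7 (i)). For completeness we include the usual
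proof, which counts the cusps of coverings.

\begin{lemma}\label{cusps}
Let $\alpha : \Pi_x \isom \Pi_y$ be admissible.
\begin{enumerate}
\item[(i)]
We have $\alpha(I_X) = I_Y$, and there is a unique isomorphism
$\oa : \Pi_X \isom \Pi_Y$ such that $p_k \alpha = \oa p_k$ on $\Pi_x$ for
$k = 1, 2$.
\item[(ii)]
The isomorphism $\alpha$ induces a bijection between the cuspidal subgroups of
$F_X$ and those of $F_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $I = F \cap D_{\tilde{x}}$, we have $\alpha(I_X) = I_Y$ and
$\alpha(N_X) = N_Y$. As $\Delta_X$ is center-free, the kernel of $p_2|_{\Pi_x}$
consists of the elements that have trivial image in $G_K$ and act trivially on
$F/N$. Hence $\alpha$ descends along $p_2$ to an isomorphism $\oa$. The equality
$p_1 \alpha = \oa p_1$ holds on $F$, where both sides are trivial, and on
$D_{\tilde{x}}$, where $p_1 = p_2$. This proves (i).

We turn to (ii). Let $d \in D_{\tilde{x}}$ lift the Frobenius element. Comparing
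the actions of $d$ on $I_X$ and of $\alpha(d)$ on $I_Y$, we see that $L$ also has
$q$ elements. An open subgroup $U \subseteq F_X$ corresponds to a covering of
some type $(g_U, r_U)$ with $r_U \geq 1$, and it is normalized by $d^n$ for some
$n \geq 1$. Lift $d$ to $\Pi_C$ and apply (c) to this covering. We find that
$U^{\ab}$ has rank $2g_U + r_U - 1$, and that $d^n$ acts on it with determinant
$\pm q^{n(g_U + r_U - 1)}$. The same formulas hold for $\alpha(U)$ and
$\alpha(d)^n$, so $r_{\alpha(U)} = r_U$.

Let $J \subseteq F_X$ be cuspidal, and let $U$ be an open normal subgroup of
$F_X$ not containing $J$. The covering of degree $l$ given by
$UJ^l \subseteq UJ$ is ramified at some cusp, which is to say that
$r_{UJ^l} < l \cdot r_{UJ}$. This inequality is preserved by $\alpha$. Hence there
is a cuspidal $J' \subseteq F_Y$ with
$J' \cap \alpha(UJ) \not\subseteq \alpha(UJ^l)$. As $UJ/U$ is a cyclic $l$-group,
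it follows that $\alpha(J) \subseteq J' \alpha(U)$. The cuspidal subgroups form
finitely many conjugacy classes, so by compactness one $J'$ serves for all $U$,
and $\alpha(J) \subseteq J'$. By symmetry $\alpha^{-1}(J')$ lies in a cuspidal
subgroup, which must be $J$ by (b). Thus $\alpha(J) = J'$.
\end{proof}

\section{Rigidity of the monodromy action}

We keep the notation of Section 1. The goal of this section is Proposition
\ref{rigid}, which characterizes the action of $D$ on $F$.

By (a), the group $F$ is free pro-$l$ on elements $a_i, b_i, c_j$
($1 \leq i \leq g$, $1 \leq j \leq r$), where the $c_j$ generate inertia groups of
the cusps of $X$, and
\[ z := \prod_i [a_i, b_i] \prod_j c_j \]
generates $I$. The completed group algebra $\Lambda := \Zl[[F]]$ is the algebra
of noncommutative power series in the \emph{letters}
\[ A_i := a_i - 1, \qquad B_i := b_i - 1, \qquad C_j := c_j - 1 \]
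(cf. \cite{SER}, Chapter I, \S 1.5). We give $A_i$, $B_i$ degree $1$ and $C_j$
degree $2$. Let $\Lambda(m)$ be the ideal of series involving only words of
degree $\geq m$. The associated graded algebra $T = \bigoplus_m T_m$ is the free
associative $\Zl$-algebra on the letters.

Put $F(m) := F \cap (1 + \Lambda(m))$ for $m \geq 1$. Taking the class of $f - 1$
defines a homomorphism $\sigma_m : F(m) \to T_m$ with kernel $F(m+1)$. For
$f \in F(m)$ and $f' \in F(n)$, the identity
$[f,f'] - 1 = (ff' - f'f)f^{-1}f'^{-1}$ shows that $[f,f']$ lies in $F(m+n)$ and
has class $[\sigma_m(f), \sigma_n(f')]$. In particular, all cuspidal subgroups
lie in $F(2)$, and
\[ Z := \sigma_2(z) = \sum_i (A_iB_i - B_iA_i) + \sum_j C_j \neq 0 . \]
Now $N = I \cdot [F,N]$, where $[F,N] \subseteq F(3)$ and $I \cap F(3) = 1$. Hence
$N \cap F(3) = [F,N]$, and
\begin{equation}\label{N}
N \subseteq F(2), \qquad \sigma_2(N) = \Zl Z, \qquad
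\sigma_3(N \cap F(3)) \subseteq [T_1, Z].
\end{equation}

\begin{defi}\leavevmode
\begin{enumerate}
\item[(i)]
Let $\Gamma \subseteq \Aut(F)$ be the closed subgroup of automorphisms that
permute the cuspidal subgroups and preserve $I$. Let $\Theta$ be the kernel of
the action of $\Gamma$ on $F/N = \Delta_X$. Via $\Inn$, we regard $I$ as a normal
subgroup of $\Gamma$ contained in $\Theta$.
\item[(ii)]
The action of $D$ on $F$ by conjugation defines the \emph{monodromy}
\[ \rho_X : \Pi_X = D/I \longrightarrow \Gamma/I . \]
Since $p_1 = p_2$ on $D$, the element $\rho_X(\gamma)$ acts on $\Delta_X$ as
$\Inn(\gamma)$.
\item[(iii)]
Every element of $\Gamma$ maps each $c_j$ into $F(2)$. Hence $\Gamma$ preserves
the ideals $\Lambda(n)$ and acts on $T$. For $m \geq 1$ we put
\[ \Gamma(m) := \{ \beta \in \Gamma \mid
(\beta - 1)\Lambda(n) \subseteq \Lambda(n+m) \text{ for all } n \} . \]
It suffices to test this condition on the letters. The $\Gamma(m)$ are normal
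subgroups of $\Gamma$ with trivial intersection. For $\beta \in \Gamma(m)$, let
$\delta_m(\beta) : T \to T$ be the map of degree $m$ induced by $\beta - 1$.
\item[(iv)]
Let $\Der_m$ be the module of $\Zl$-linear derivations of $T$ of degree $m$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{der}
Let $m \geq 1$.
\begin{enumerate}
\item[(i)]
The map $\delta_m$ is a $\Gamma$-equivariant homomorphism $\Gamma(m) \to \Der_m$
with kernel $\Gamma(m+1)$. For $f \in F(n)$, the derivation $\delta_m(\beta)$ sends
$\sigma_n(f)$ to $\sigma_{n+m}(\beta(f)f^{-1})$.
\item[(ii)]
We have $I \subseteq \Gamma(2)$, $\delta_2(\Inn(z)) = [Z, -]$, and
$I \cap \Gamma(3) = 1$.
\item[(iii)]
The $\Zl$-module $\Der_m$ is free of finite rank. The action of $\Pi_X$ on it via
$\rho_X$ factors through $G_K$ and has weight $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from the definitions and the identities
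\begin{gather*}
(\beta - 1)(uv) = (\beta - 1)(u) \cdot \beta(v) + u \cdot (\beta - 1)(v), \\
\beta\beta' - 1 = (\beta - 1) + (\beta' - 1) + (\beta - 1)(\beta' - 1), \\
\beta(f)f^{-1} - 1 = (\beta - 1)(f - 1) \cdot f^{-1} .
\end{gather*}
Assertion (ii) follows from $zuz^{-1} - u = [z - 1, u]z^{-1}$. Here
$[Z,-] \neq 0$, because $T$ is free on $2g + r \geq 3$ letters and so has center
$\Zl$.

For (iii), note that $T$ is the tensor algebra on the direct sum of
$T_1 = H_X$ and $\bigoplus_j \Zl C_j$, and that the latter is the sum of one copy
of $\Zl(1)$ for each cusp of $X$. The group $D$ acts on these two modules through
$G_K$, with weights $1$ and $2$ respectively. Hence $T_n$ has weight $n$.
Restriction embeds $\Der_m$ equivariantly in
$\mathrm{Hom}(T_1, T_{m+1}) \oplus \mathrm{Hom}(T_2, T_{m+2})$, and (iii) follows.
\end{proof}

\begin{lemma}\label{low}
The natural map $\Theta \cap \Gamma(3) \to \Theta/I$ is an isomorphism.
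\end{lemma}

\begin{proof}
The map is injective by Lemma \ref{der} (ii). To prove that it is surjective, let
$\beta \in \Theta$. The element $\beta(c_j)$ generates a cuspidal subgroup not
contained in $N$, so $\beta(c_j) = u_j c_{j'}^{\lambda} u_j^{-1}$ for some
$u_j \in F$, some index $j'$ and some $\lambda \in \Zl^{\times}$. It has the same
image in $\Delta_X$ as $c_j$. By (b), applied to $\Delta_X$, we get $j' = j$,
$u_j \in N \cdot c_j^{\Zl}$ and $\lambda = 1$. We may therefore take $u_j \in N$.
Thus
\begin{equation}\label{gens}
\beta(a_i)a_i^{-1} \in N, \qquad \beta(b_i)b_i^{-1} \in N, \qquad
\beta(c_j)c_j^{-1} = [u_j, c_j] \in F(4).
\end{equation}
Hence $\beta \in \Gamma(1)$. In particular $\beta$ fixes $Z$, and since it
preserves $I$, it fixes $z$. It follows that $\delta_m(\beta)(Z) = 0$ whenever
$\beta \in \Gamma(m)$. We shall solve this equation for $m = 1$ and $m = 2$.

Let us call the words $A_iB_i$, $B_iA_i$, $C_j$ occurring in $Z$ the
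\emph{terms}. We shall use the following observation:
\begin{quote}
$(*)$ \ For any letters $U$, $V$ of degree $1$, there is a term $M$ such that the
word $UMV$ neither begins nor ends with a term.
\end{quote}
Indeed, if $r \geq 1$, take $M = C_1$. If $r = 0$, then there are $2g \geq 4$
terms, and each of the two conditions excludes just one of them.

\smallskip
\emph{Degree $1$.} Put $\delta := \delta_1(\beta)$. By \eqref{N} and \eqref{gens},
we have $\delta A_i = \mu_i Z$, $\delta B_i = \nu_i Z$ and $\delta C_j = 0$, with
$\mu_i, \nu_i \in \Zl$. Hence
\[ 0 = \delta Z = vZ - Zv, \qquad \text{where } v := \sum_i (\nu_i A_i - \mu_i B_i). \]
For $U$ and $M$ as in $(*)$, the coefficient of $UM$ in $vZ - Zv$ is, up to sign,
the coefficient of $U$ in $v$. Therefore $v = 0$, so $\delta = 0$ and
$\beta \in \Gamma(2)$.

\smallskip
\emph{Degree $2$.} Now put $\delta := \delta_2(\beta)$. By \eqref{N} and
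\eqref{gens}, we have
\[ \delta A_i = [P_i, Z], \qquad \delta B_i = [Q_i, Z], \qquad
\delta C_j = k_j [C_j, Z] \]
with $P_i, Q_i \in T_1$ and $k_j \in \Zl$. Define $w \in T_2$ and
$w_{UV} \in \Zl$ by
\[ w := \sum_i (A_iQ_i - B_iP_i) + \sum_j k_jC_j
      = \sum_{U,V} w_{UV} \, UV + \sum_j k_jC_j , \]
where $U$, $V$ run over the letters of degree $1$. Then
\begin{align*}
0 = \delta Z
 &= \sum_i \bigl( [A_i,[Q_i,Z]] - [B_i,[P_i,Z]] \bigr) + \sum_j k_j [C_j, Z] \\
 &= \sum_{U,V} w_{UV} \, (UVZ - UZV - VZU + ZVU) + \sum_j k_j (C_jZ - ZC_j).
\end{align*}
Taking the coefficient of a word $UMV$ as in $(*)$, we obtain
$w_{UV} + w_{VU} = 0$. The equation now reads $wZ = Zw$. The multiplication
$T_2 \otimes T_2 \to T_4$ is injective, so $w \otimes Z = Z \otimes w$. Since $Z$
has a coefficient equal to $1$, it follows that $w = kZ$ for some $k \in \Zl$.
This means that $P_i = kA_i$, $Q_i = kB_i$ and $k_j = k$, that is,
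$\delta = -k[Z,-]$. By Lemma \ref{der} (i), (ii), we conclude that
$\Inn(z^k) \circ \beta \in \Theta \cap \Gamma(3)$.
\end{proof}

\begin{prop}\label{rigid}
Let $\phi \in \Pi_X$ be a lifting of the Frobenius element of $G_K$.
\begin{enumerate}
\item[(i)]
Let $\rho : \Pi_X \to \Gamma/I$ be a homomorphism such that $\rho(\gamma)$ acts on
$\Delta_X$ as $\Inn(\gamma)$ for every $\gamma \in \Pi_X$. If
$\rho(\phi) = \rho_X(\phi)$, then $\rho = \rho_X$.
\item[(ii)]
The only element of $\Theta/I$ that commutes with $\rho_X(\phi)$ is the identity.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{low}, we may identify $\Theta/I$, compatibly with conjugation, with
the normal subgroup $\Theta \cap \Gamma(3)$ of $\Gamma$. Let $\Pi_X$ act on it by
conjugation via $\rho_X$.

In the situation of (i), the element
$\kappa(\gamma) := \rho(\gamma)\rho_X(\gamma)^{-1}$ lies in $\Theta/I$, and
\[ \kappa(\gamma\gamma') = \kappa(\gamma) \cdot {}^{\gamma}\kappa(\gamma'), \qquad
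\kappa(\phi\gamma\phi^{-1}) = {}^{\phi}\kappa(\gamma) . \]
Suppose that $\kappa(\Delta_X) \subseteq \Gamma(m)$ for some $m \geq 3$. This is
the case for $m = 3$. Since $\Delta_X$ acts trivially on $\Der_m$, the two formulas
show that $\delta_m \circ \kappa$ defines a $\phi$-equivariant homomorphism
\[ \Delta_X^{\ab} \longrightarrow \Der_m . \]
By (c), the source has only the weights $1$ and $2$. By Lemma \ref{der} (iii), the
target is torsion-free of weight $m \geq 3$. So this homomorphism is zero, and
$\kappa(\Delta_X) \subseteq \Gamma(m+1)$. By induction, $\kappa$ is trivial on
$\Delta_X$. Thus $\rho$ and $\rho_X$ agree on $\Delta_X$ and at $\phi$, which
together generate $\Pi_X$. This proves (i).

Next, suppose that $\beta \in \Theta \cap \Gamma(m)$, with $m \geq 3$, is fixed by
$\phi$. Then $\delta_m(\beta)$ is a $\phi$-invariant element of a torsion-free
module of weight $m \neq 0$. Hence it vanishes, and $\beta \in \Gamma(m+1)$. By
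induction, $\beta = 1$. This proves (ii).
\end{proof}

\section{The proof of Theorem A}

We now apply Proposition \ref{rigid} to admissible isomorphisms. Part (i) will give
the existence of $\alpha_2$. Part (ii), in the following form, will give its
compatibility with the switching automorphisms.

\begin{lemma}\label{inner}
Let $\beta$ be an admissible automorphism of $\Pi_x$ such that $\overline{\beta}$
is the identity of $\Pi_X$. Then $\beta = \Inn(t)$ for some $t \in I$.
\end{lemma}

\begin{proof}
By Lemma \ref{cusps}, we have $\beta|_F \in \Theta$ and $p_1\beta = p_1$. Let
$d \in D_{\tilde{x}}$ lift the Frobenius element. Then $\beta(d) \in D$ has the same
image under $p_1$ as $d$, so $\beta(d) \in Id$. As
$\beta \circ \Inn(d) \circ \beta^{-1} = \Inn(\beta(d))$, the class of $\beta|_F$ in
$\Theta/I$ commutes with $\rho_X(p_1(d))$. By Proposition \ref{rigid} (ii), there is
a $t \in I$ with $\beta|_F = \Inn(t)|_F$. Hence
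$\iota(\beta(u)) = \iota(tut^{-1})$ for all $u \in \Pi_x$, and $\iota$ is injective.
\end{proof}

\begin{thm}\label{main}
Let $X$ and $Y$ be hyperbolic curves over finite fields $K$ and $L$ of
characteristic $\neq l$. Let $x \in \overline{X}(K)$ and $y \in \overline{Y}(L)$,
and let $\alpha : \Pi_x \isom \Pi_y$ be admissible (cf. Definition \ref{adm}). Then
$\alpha$ extends uniquely to an isomorphism
\[ \alpha_2 : \Pi_{X_2} \longisom \Pi_{Y_2} \]
such that $p_1\alpha_2 = \oa p_1$. Moreover, $\alpha_2(D_X) = D_Y$ and
$p_2\alpha_2 = \oa p_2$, and the isomorphisms $\alpha_2 s_X$ and $s_Y\alpha_2$ differ
by an inner automorphism.
\end{thm}

\begin{proof}
First we construct $\alpha_2$. Let $\alpha_* : \Aut(F_X) \isom \Aut(F_Y)$ be the
isomorphism induced by $\alpha$. By Lemma \ref{cusps}, it induces
$\Gamma_X/I_X \isom \Gamma_Y/I_Y$, so we may form
\[ \rho := \alpha_*^{-1} \circ \rho_Y \circ \oa : \Pi_X \longrightarrow \Gamma_X/I_X . \]
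The element $\rho(\gamma)$ acts on $\Delta_X$ as
$\oa^{-1} \circ \Inn(\oa(\gamma)) \circ \oa = \Inn(\gamma)$. Let
$d \in D_{\tilde{x}}$ lift the Frobenius element, and put $\phi := p_1(d)$. Then
$\alpha(d) \in D_Y$ lies over $\oa(\phi)$, so $\rho(\phi)$ and $\rho_X(\phi)$ are both
represented by $\Inn(d)|_{F_X}$. Proposition \ref{rigid} (i) gives $\rho = \rho_X$.

In particular, the pair $(\alpha_*, \oa)$ is compatible with the outer actions of
$\Pi_X$ on $F_X$ and of $\Pi_Y$ on $F_Y$. By Proposition \ref{basic} (iii), there is
a unique isomorphism $\alpha_2$ with
\begin{equation}\label{def}
\iota_Y \circ \alpha_2 = (\alpha_* \times \oa) \circ \iota_X .
\end{equation}
It satisfies $p_1\alpha_2 = \oa p_1$. By Lemma \ref{cusps} (i), the isomorphism
$\alpha$ satisfies \eqref{def} on $\Pi_x$, so $\alpha_2$ extends $\alpha$.
Conversely, every isomorphism that lies over $\oa$ and extends $\alpha|_{F_X}$
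satisfies \eqref{def}. This proves existence and uniqueness.

Next, $\alpha_2$ maps $I_X$ onto $I_Y$, hence maps the normalizer $D_X$ onto the
normalizer $D_Y$. The equality $p_2\alpha_2 = \oa p_2$ holds on $F_X$ by Lemma
\ref{cusps} (i), and on $D_X$ because $p_1 = p_2$ on $D_X$ and on $D_Y$. So it holds
on $\Pi_{X_2} = F_X \cdot D_X$.

Finally, put
\[ \beta := \alpha_2^{-1} s_Y^{-1} \alpha_2 s_X \in \Aut(\Pi_{X_2}) . \]
By the above and Proposition \ref{basic} (ii), we have $p_1\beta = p_1$,
$p_2\beta = p_2$ and $\beta(D_X) = D_X$. Therefore $\beta$ restricts to an admissible
automorphism of $\Pi_x$ that induces the identity of $\Pi_X$. By Lemma \ref{inner},
this restriction is $\Inn(t)$ for some $t \in I_X$. The uniqueness just proved shows
that $\beta = \Inn(t)$ on all of $\Pi_{X_2}$.
\end{proof}

\begin{rema}\label{cuspcase}
The condition $\alpha(F_X) = F_Y$ is automatic when $x \in X$ and $y \in Y$. It is not
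listed in \cite{WAK}, Theorem 3.9, but it is implied by the conclusion of that
theorem, since $F$ is the kernel of $p_1$. So Theorem \ref{main} covers every case in
which that conclusion can hold.

When $x$ is a cusp, the condition has to be read as part of the hypothesis. For
example, let $X = \mathbb{P}^1 \setminus \{0,1,\infty\}$, with coordinate $\tau$, and
let $x = 0$. Then $\Pi_x$ is an amalgam of two subgroups (cf. \cite{MZKcomb2},
Proposition 1.5; \cite{WAK}, Lemmas 4.1, 4.2). The first is identified by $(p_1,p_2)$
with $D_x \times_{G_K} \Pi_X$, the second contains $D_{\tilde{x}}$, and they are glued
along $D_x \times_{G_K} D_x$. The $l$-power roots of $1 - \tau$ in
$1 + \tau K[[\tau]]$ define a Kummer cocycle $\chi : \Pi_X \to \Zl(1) \subseteq D_x$
that is trivial on $D_x$ but not on $\Delta_X$. The automorphism
$(d,\gamma) \mapsto (\chi(\gamma)d, \gamma)$ of the first subgroup glues with the
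identity of the second. The result is Frobenius-preserving, fixes $D_{\tilde{x}}$ and
commutes with $p_2$, but it does not preserve $F$.
\end{rema}

\begin{cor}\label{other}
In the situation of Theorem \ref{main}, let $x' \in \overline{X}(K)$ and
$y' \in \overline{Y}(L)$ have decomposition groups with $\oa(D_{x'}) = D_{y'}$. Then
there is an admissible isomorphism
\[ \alpha' : \Pi_{x'} \longisom \Pi_{y'} \]
that induces $\oa$. It is unique up to conjugation by an element of $I_Y$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the restriction of $\alpha_2$ to $p_1^{-1}(D_{x'})$ has the
required properties. Uniqueness follows from Lemma \ref{inner}, applied to $x'$.
\end{proof}

By Remark \ref{dict}, Theorem A is the case of Theorem \ref{main} and Corollary
\ref{other} in which none of $x$, $y$, $x'$, $y'$ is a cusp.

\end{document}
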